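# Typical representations of Takiff superalgebras from one determinant identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Wang constructed a central element that detects typical representations of a Takiff superalgebra. They characterized the simple Kac modules and proved that Kac induction is an equivalence on typical blocks of category $\mathcal O$. We give short, self-contained proofs of these theorems. The main tool is a determinant identity obtained by counting powers of the Takiff variable. It also extends the equivalence to modules with no finiteness conditions.

## 1. Introduction

### Setting

We work over $\mathbb C$ and fix $\ell\ge1$. Put $\mathfrak a_\ell=\mathfrak a\otimes\mathbb C[\theta]/(\theta^{\ell+1})$, with $\theta$ even, and write $x\theta^i$ for $x\otimes\theta^i$. All modules are $\mathbb Z/2$-graded.

Let $\tilde{\mathfrak g}$ be the periplectic Lie superalgebra $\mathfrak{pe}(n)$, or one of the basic classical Lie superalgebras
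$$\mathfrak{gl}(m|n),\quad \mathfrak{sl}(m|n)\ (m\neq n),\quad \mathfrak{osp}(m|2n),\quad D(2,1;\alpha),\quad G(3),\quad F(4)$$
with a fixed even non-degenerate invariant form. For $\mathfrak{sl}(n|n)$, see the end of Section 6. Let $\mathfrak g$ be the even part of $\tilde{\mathfrak g}$. Fix a triangular decomposition $\tilde{\mathfrak g}=\tilde{\mathfrak n}^-\oplus\mathfrak h\oplus\tilde{\mathfrak n}$, put $\tilde{\mathfrak b}=\mathfrak h\oplus\tilde{\mathfrak n}$, and drop the tildes for the even parts.

For $\nu\in\mathfrak h^*$ put
$$P(\nu)=\prod_\alpha\langle\nu,\alpha\rangle .$$
In the basic classical case, $\alpha$ runs over the positive isotropic odd roots. For $\mathfrak{pe}(n)$ it runs over the positive even roots $\epsilon_i-\epsilon_j$, and $\langle\epsilon_i,\epsilon_j\rangle=\delta_{ij}$. For $\lambda\in\mathfrak h_\ell^*$ define $\lambda^{(i)}(h)=\lambda(h\theta^i)$. Call $\lambda$ *typical* if $P(\lambda^{(\ell)})\ne0$.

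Let $\tilde M(\lambda)$ and $\tilde L(\lambda)$ be the Verma module and the simple $\tilde{\mathfrak g}_\ell$-module of highest weight $\lambda$, and let $\tilde\chi_\lambda$ be their central character. For $\kappa=(\kappa^{(1)},\dots,\kappa^{(\ell)})\in(\mathfrak h^*)^\ell$, the *Jordan block* $\tilde{\mathcal O}^\kappa$ consists of the finitely generated $\tilde{\mathfrak g}_\ell$-modules on which

- $\mathfrak h$ acts semisimply and $\tilde{\mathfrak b}_\ell$ acts locally finitely;
- $h\theta^i-\kappa^{(i)}(h)$ acts locally nilpotently for all $h\in\mathfrak h$ and $1\le i\le\ell$.

The block is *typical* if $P(\kappa^{(\ell)})\neq0$. Define $M(\lambda)$, $L(\lambda)$, $\chi_\lambda$ and $\mathcal O^\kappa$ for $\mathfrak g_\ell$ in the same way.

*Type I* will mean $\mathfrak{gl}(m|n)$, $\mathfrak{osp}(2|2n)$ or $\mathfrak{pe}(n)$, with the usual $\mathbb Z$-grading $\tilde{\mathfrak g}=\mathfrak g^-\oplus\mathfrak g\oplus\mathfrak g^+$ and with $\tilde{\mathfrak n}=\mathfrak n\oplus\mathfrak g^+$. For $\mathfrak{pe}(n)$, the space $\mathfrak g^+$ is the symmetric block. The *Kac module* of a $\mathfrak g_\ell$-module $V$ is
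$$K(V)=U(\tilde{\mathfrak g}_\ell)\otimes_{U(\mathfrak g_\ell\oplus\mathfrak g_\ell^+)}V,\qquad\text{where }\mathfrak g^+_\ell V=0 .$$

### Known results

The following are Theorems 1 and 2 of Chen and Wang [CW].

**Theorem A.**

(i) *If $\tilde{\mathfrak g}$ is basic classical, there is a central element $\tilde\Omega\in U(\tilde{\mathfrak g}_\ell)$ such that $\tilde\chi_\lambda(\tilde\Omega)=P(\lambda^{(\ell)})$ for all $\lambda$. Call a central character $\tilde\chi$ typical if $\tilde\chi(\tilde\Omega)\ne0$.*

(ii) *Let $\tilde{\mathfrak g}=\mathfrak{gl}(m|n)$ or $\mathfrak{osp}(2|2n)$, and let $L$ be a simple $\tilde{\mathfrak g}_\ell$-module with central character $\tilde\chi$. Then $\tilde\chi$ is typical if and only if $L\cong K(V)$ for some simple $\mathfrak g_\ell$-module $V$. Moreover, $\tilde\chi_\lambda$ is typical if and only if $\lambda$ is typical.*

(iii) *If $\tilde{\mathfrak g}=\mathfrak{pe}(n)$, then $K(L(\lambda))$ is simple if and only if $\lambda$ is typical.*

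**Theorem B.** *Let $\tilde{\mathfrak g}=\mathfrak{gl}(m|n)$ or $\mathfrak{osp}(2|2n)$, and let $\tilde{\mathcal O}^\kappa$ be typical. Then $K:\mathcal O^\kappa\to\tilde{\mathcal O}^\kappa$ is an equivalence. It sends $M(\lambda)$ to $\tilde M(\lambda)$ and $L(\lambda)$ to $\tilde L(\lambda)$.*

The proofs in [CW] are the only ones I know. Their proof of Theorem A uses the description of invariant polynomials [Se], a theory of odd reflections for Takiff superalgebras, the classification and simplicity results of [CM], and Geoffriau's Harish-Chandra theorem [Ge]. Their proof of Theorem B also needs composition multiplicities for modules of infinite length and a linkage principle proved with Tor and Ext. It ends with an induction on length and a limiting argument.

The classical analogues for $\ell=0$ are due to Kac [Ka], Penkov–Serganova [PS] and Gorelik [Go]. Versions valid in positive characteristic are due to Zhao [Zo], Zhang [Zg] and Shibata [Sh].

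### What is new

Suppose $\tilde{\mathfrak g}$ is of type I. Choose a basis $f_1,\dots,f_N$ of root vectors of $\mathfrak g^-$, and root vectors $e_1,\dots,e_N\in\mathfrak g^+$ of the opposite weights. For $\mathfrak{gl}$ and $\mathfrak{osp}$, the $e_b$ form a basis of $\mathfrak g^+$. We scale them so that $\nu([e_b,f_b])=\langle\nu,\alpha_b\rangle$, where $\alpha_b$ is the weight of $e_b$. For $\mathfrak{pe}(n)$ and $b=(i<j)$, take $e_b=E_{i,n+j}+E_{j,n+i}$ and $f_b=E_{n+j,i}-E_{n+i,j}$. Then $\nu([e_b,f_b])=\langle\nu,\epsilon_i-\epsilon_j\rangle$. In all three cases,
$$P(\nu)=\prod_b\nu([e_b,f_b]).\tag{1}$$

The elements of $\mathfrak g\theta^\ell$ commute. For $u=(u_1,\dots,u_N)\in(\mathfrak g^+)^N$ we can therefore define, in $U(\mathfrak g_\ell)$,
$$D_u=\det\big([u_a,f_b]\theta^\ell\big)_{a,b=1}^N,\qquad D=D_{(e_1,\dots,e_N)},\qquad E=\operatorname{span}_u D_u .$$

**Theorem C.** *Let $\tilde{\mathfrak g}=\mathfrak{gl}(m|n)$ or $\mathfrak{osp}(2|2n)$. Then $K$ is an equivalence from the category of all $\mathfrak g_\ell$-modules on which $D$ is bijective to the category of all $\tilde{\mathfrak g}_\ell$-modules on which $D$ is bijective. A quasi-inverse is*
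$$M\mapsto M^+=\{v\in M:\mathfrak g_\ell^+v=0\}.$$

**Theorem D.** *Let $\tilde{\mathfrak g}$ be of type I, and let $V$ be any simple $\mathfrak g_\ell$-module. Then $K(V)$ is simple if and only if $EV\neq0$.*

Both theorems follow quickly from the determinant identity in Lemma 2. Together with an explicit construction of $\tilde\Omega$, they give Theorems A and B. The only outside facts used for Theorems A–D are the PBW theorem, the lists of roots, and the density of the conjugates of a Cartan subalgebra in a reductive Lie algebra. Section 7 is a supplement on Whittaker modules.

Some ingredients are borrowed. Testing simplicity with the product of all odd root vectors goes back to Kac [Ka]. An abstract criterion of this kind, due to Gorelik, is recorded in [CW, §2.6]; Theorem D is an explicit counterpart. The description of $\mathfrak g^+$-invariants by the top exterior power is used for simple Kac modules in [Zg]. The Hankel formula for the resultant in Section 6 is classical, and appears for supermatrices in [KV].

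## 2. Evaluation on weights

Since $\ell\ge1$, the ideal $\tilde{\mathfrak g}\theta^\ell$ is abelian. Thus
$$\tilde A=U(\tilde{\mathfrak g}\theta^\ell)\cong S(\tilde{\mathfrak g})$$
is supercommutative, and it contains $A=U(\mathfrak g\theta^\ell)\cong S(\mathfrak g)$. It supercommutes with $\tilde{\mathfrak g}\theta^i$ for every $i\ge1$.

For $\nu\in\mathfrak h^*$, let $\varphi\mapsto\varphi(\nu)$ be the homomorphism $\tilde A\to\mathbb C$ that sends $h\theta^\ell$ to $\nu(h)$ and sends $x\theta^\ell$ to $0$ for every root vector $x$.

**Lemma 1.** *Let $\varphi\in\tilde A$ have $\mathfrak h$-weight zero. Then $\varphi$ acts on a highest weight vector of weight $\lambda$ by the scalar $\varphi(\lambda^{(\ell)})$. Also, $\varphi-\varphi(\kappa^{(\ell)})$ is locally nilpotent on every module in $\tilde{\mathcal O}^\kappa$. The same holds for $A$ and $\mathfrak g_\ell$-modules.*

*Proof.* A monomial of weight zero either lies in $S(\mathfrak h\theta^\ell)$ or contains a positive root vector. So $\varphi-\varphi(\nu)$ lies in the ideal of $\tilde A$ generated by the root vectors in $\tilde{\mathfrak n}\theta^\ell$ and the elements $h\theta^\ell-\nu(h)$. For $\nu=\lambda^{(\ell)}$ these generators kill a highest weight vector. For $\nu=\kappa^{(\ell)}$ they are locally nilpotent on the block. Since $\tilde A$ is supercommutative, both properties pass to the whole ideal. ∎

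In Sections 3–5, $\tilde{\mathfrak g}$ is of type I. For $x\in\mathfrak g^+$, the value of $[x,f_b]\theta^\ell$ at $\nu$ is $\nu([e_b,f_b])$ times the coefficient of $e_b$ in $x$. So (1) gives
$$D(\nu)=P(\nu),\qquad D_u(\nu)\in\mathbb C\cdot P(\nu)\quad\text{for all }u.\tag{2}$$

The element $D$ has weight zero. The space $E$ is the image of a $\mathfrak g$-equivariant map $\Lambda^N\mathfrak g^+\otimes\Lambda^N\mathfrak g^-\to A$, so it is stable under $\operatorname{ad}\mathfrak g_\ell$.

## 3. The determinant identity

**Lemma 2.** *Let $M$ be a $\tilde{\mathfrak g}_\ell$-module and $v\in M^+$. Let $x_i\in\mathfrak g^+\theta^{p_i}$ and $y_i\in\mathfrak g^-\theta^{q_i}$ for $1\le i\le r$, and put $d=\sum_i(p_i+q_i)$. Define $b_{ij}\in A$ to be $[x_i,y_j]$ if $p_i+q_j=\ell$, and $0$ otherwise. Then*
$$x_r\cdots x_1\,y_1\cdots y_r\,v=\begin{cases}0&\text{if }d>r\ell,\\ \det(b_{ij})\,v&\text{if }d=r\ell.\end{cases}$$

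*Proof.* We use induction on $r$; the case $r=0$ is trivial. Let $d\ge r\ell$. Moving $x_1$ to the right gives
$$\begin{aligned}x_1y_1\cdots y_rv={}&\sum_j(-1)^{j-1}y_1\cdots\widehat{y_j}\cdots y_r\,[x_1,y_j]v\\&+\sum_{j<k}(-1)^{j-1}y_1\cdots\widehat{y_j}\cdots[[x_1,y_j],y_k]\cdots y_r\,v ,\end{aligned}$$
where the double bracket replaces $y_k$. Now apply $x_r\cdots x_2$.

Each term from the second sum has $r-1$ factors from each of $\mathfrak g^\pm_\ell$, of total $\theta$-degree $d>(r-1)\ell$. It vanishes by induction.

In the first sum, $[x_1,y_j]v$ lies in $M^+$, and the remaining factors have total degree $d-p_1-q_j$. The $j$-th term vanishes if $p_1+q_j>\ell$, because the bracket is then zero. It also vanishes, by induction, if $d-p_1-q_j>(r-1)\ell$. So it can survive only when $d=r\ell$ and $p_1+q_j=\ell$. By induction, these terms form the expansion of $\det(b_{ij})v$ along the first row. ∎

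We need two special cases. Put
$$u^{(i)}=(u_N\theta^i)\cdots(u_1\theta^i),\qquad f^{(i)}=(f_1\theta^i)\cdots(f_N\theta^i),$$
$$X_u=u^{(\ell)}\cdots u^{(1)}u^{(0)},\qquad Y=f^{(\ell)}\cdots f^{(1)}f^{(0)} .$$
For the product $X_uY$ we have $r=N(\ell+1)$ and $d=r\ell$. The matrix $(b_{ij})$ is block diagonal, with $\ell+1$ blocks equal to $([u_a,f_b]\theta^\ell)$. Hence
$$X_uYv=D_u^{\ell+1}v\qquad(v\in M^+).\tag{3}$$
For a product $x_N\cdots x_1f^{(\ell)}$ we have $d\ge N\ell$, with equality exactly when all $p_i=0$. Hence
$$\Lambda^N(\mathfrak g_\ell^+)\,f^{(\ell)}v=Ev\qquad(v\in M^+).\tag{4}$$

## 4. The equivalence

By PBW, $K(V)=\bigoplus_k\Lambda^k(\mathfrak g^-_\ell)\otimes V$ as a $\mathfrak g_\ell$-module. Call $k$ the *level*. The level is raised by one by $\mathfrak g^-_\ell$ and lowered by one by $\mathfrak g^+_\ell$. Note also that $M^+\ne0$ for every $\tilde{\mathfrak g}_\ell$-module $M\ne0$, since long enough products of elements of $\mathfrak g_\ell^+$ vanish.

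**Proof of Theorem C.** Suppose $D$ is bijective on the $\mathfrak g_\ell$-module $V$ and on the $\tilde{\mathfrak g}_\ell$-module $M$.

*Step 1: $D$ is bijective on $K(V)$ and on $M^+$.* An element $z\in\mathfrak g\theta^\ell$ acts on $K(V)$ as $\operatorname{ad}z\otimes1+1\otimes z$. All these summands commute, and each $\operatorname{ad}z$ is nilpotent. So $D$ acts as $1\otimes D$ plus a commuting nilpotent operator, and is bijective.

For $M^+$, we must show that $Dw\in M^+$ implies $w\in M^+$. For $x\in\mathfrak g_\ell^+$ we have $0=xDw=Dxw+[x,D]w$. If $x\in\mathfrak g^+\theta^\ell$, then $[x,D]=0$, so $xw=0$. For general $x$, the element $[x,D]$ lies in $A\cdot\mathfrak g^+\theta^\ell$ and therefore kills $w$. So again $xw=0$.

*Step 2: $M^+=XM$, where $X=X_{(e_1,\dots,e_N)}$.* The element $X$ spans the top exterior power of $\mathfrak g_\ell^+$, so $XM\subseteq M^+$. Conversely, Step 1 and (3) give
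$$M^+=D^{\ell+1}M^+=XYM^+\subseteq XM .$$

*Step 3: $K(V)^+=V$.* By Steps 1 and 2, $K(V)^+=XK(V)$. The element $X$ lowers the level by $N(\ell+1)$, which is the top level. So $K(V)^+\subseteq V$. The reverse inclusion is clear.

*Step 4: the natural map $K(M^+)\to M$ is bijective.* Let $C$ be its kernel and $Q$ its cokernel. By Step 3, $C^+=C\cap(1\otimes M^+)=0$, so $C=0$. Since $D$ is bijective on $K(M^+)$ and on $M$, it is bijective on $Q$. By Step 2, $Q^+=XQ$ is the image of $XM=M^+$ in $Q$, which is zero. So $Q=0$. ∎

**Proof of Theorem B.** By Lemma 1 and (2), $D-P(\kappa^{(\ell)})$ is locally nilpotent on every module in $\mathcal O^\kappa$ or $\tilde{\mathcal O}^\kappa$. So $D$ is bijective on these modules. By Theorem C, the equivalence follows once we check that
$$V\in\mathcal O^\kappa\iff K(V)\in\tilde{\mathcal O}^\kappa .$$

Generators of $V$ generate $K(V)$. Any finite subset of $K(V)$ lies in $K(V')$ for a finitely generated submodule $V'\subseteq V$. So finite generation transfers in both directions.

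The other conditions clearly pass from $K(V)$ to $V$. They pass from $V$ to $\Lambda(\mathfrak g_\ell^-)\otimes V$ because the first factor is a finite-dimensional weight module on which $h\theta^i$ is nilpotent for $i\geq1$. Here local finiteness over $\mathfrak b_\ell$ suffices, since $U(\tilde{\mathfrak b}_\ell)=\Lambda(\mathfrak g_\ell^+)U(\mathfrak b_\ell)$.

Finally, $K(M(\lambda))=\tilde M(\lambda)$ by transitivity of induction. Every nonzero submodule of its quotient $K(L(\lambda))$ meets $K(L(\lambda))^+=L(\lambda)$. So this quotient is simple, and it is $\tilde L(\lambda)$. ∎

## 5. Simplicity of Kac modules

**Proof of Theorem D.** The lines $\mathbb CY$ and $\mathbb Cf^{(\ell)}$ are the top exterior powers of $\mathfrak g_\ell^-$ and $\mathfrak g^-\theta^\ell$. Like $E$, they are stable under $\operatorname{ad}\mathfrak g_\ell$. So $EV$, $YV$ and $f^{(\ell)}V$ are $\mathfrak g_\ell$-submodules of $K(V)$, and the last two are simple.

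Suppose $EV=0$. The $\tilde{\mathfrak g}_\ell$-submodule generated by $f^{(\ell)}V$ is $\Lambda(\mathfrak g^-_\ell)\Lambda(\mathfrak g_\ell^+)f^{(\ell)}V$. By (4), its part of level zero is $EV=0$. So it is a nonzero proper submodule.

Suppose $EV\ne0$. Then $EV=V$, so $E^kV=V$ for all $k$. As $E$ is spanned by finitely many commuting elements $D_u$, one of them is not nilpotent on $V$.

Let $S\subseteq K(V)$ be a nonzero submodule. Take a nonzero vector of $S$, choose an exterior monomial of least degree occurring in it, and multiply by the complementary monomial. This gives a nonzero vector of $S\cap YV$, so $YV\subseteq S$. By (3), $S$ contains the nonzero subspace $D_u^{\ell+1}V$ of $V$. Hence $V\subseteq S$ and $S=K(V)$. ∎

**Proof of Theorem A(iii).** Let $v$ be a highest weight vector of $L(\lambda)$. If $\lambda$ is typical, then $Dv=P(\lambda^{(\ell)})v\neq0$. So $K(L(\lambda))$ is simple by Theorem D.

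Suppose $P(\lambda^{(\ell)})=0$. Since $E$ is $\operatorname{ad}\mathfrak g_\ell$-stable, the submodule $EL(\lambda)$ equals $U(\mathfrak n_\ell^-)Ev$. Its $\lambda^{(0)}$-weight space is therefore $E_0v$, where $E_0$ is the zero weight space of $E$. By Lemma 1 and (2), $E_0v=0$. So $EL(\lambda)$ is a proper submodule, hence zero. By Theorem D, $K(L(\lambda))$ is not simple. ∎

## 6. The central element

**Proof of Theorem A(i).** Every even $\tilde{\mathfrak g}$-invariant in $\tilde A$ is central in $U(\tilde{\mathfrak g}_\ell)$. By Lemma 1, it suffices to find such an invariant $\tilde\Omega$ with $\tilde\Omega(\nu)=P(\nu)$ for all $\nu$.

The invariant form identifies $\tilde A$ with the algebra $S(\tilde{\mathfrak g}^*)$ of polynomial functions on $\tilde{\mathfrak g}$. Evaluation on $\mathfrak h^*$ becomes restriction to $\mathfrak h$, and $P$ becomes the product of the positive isotropic roots. Let $R\subseteq S(\mathfrak h^*)$ be the algebra of restrictions of even invariants. We must show that $P\in R$.

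For a finite-dimensional module $W$, the multilinear form $\operatorname{str}_W(x_1\cdots x_k)$ is invariant, because the supertrace kills brackets. Its image $p_k\in S^k(\tilde{\mathfrak g}^*)$ restricts to $\sum_\mu\operatorname{sdim}(W_\mu)\,\mu^k$. Thus $R$ contains
$$s_k=\sum_{i=1}^m a_i^k-\sum_{j=1}^n b_j^k\qquad(k\ge1)$$
for the following choices.

| $\tilde{\mathfrak g}$ | $W$ | invariant | $a_i$ | $b_j$ |
|---|---|---|---|---|
| $\mathfrak{gl}(m\vert n)$, $\mathfrak{sl}(m\vert n)$ | natural | $p_k$ | $\epsilon_i$ | $\delta_j$ |
| $\mathfrak{osp}(2m\vert 2n)$, $\mathfrak{osp}(2m+1\vert 2n)$ | natural | $p_{2k}/2$ | $\epsilon_i^2$ | $\delta_j^2$ |
| exceptional | adjoint | $p_{2k}/2$ | squares of the positive even roots | squares of the positive odd roots |

Hence $R$ contains every coefficient of
$$F(t)=\frac{\prod_i(1-a_it)}{\prod_j(1-b_jt)}=\exp\Big(-\sum_{k\ge1}\frac{s_kt^k}{k}\Big)=\sum_kc_kt^k .$$
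Put $c_k=0$ for $k<0$.

*The classical series.* Here $P=\pm\prod_{i,j}(a_i-b_j)$. Treat the $a_i$ and $b_j$ as indeterminates. The partial fraction expansion of $\prod_i(z-a_i)/\prod_j(z-b_j)=z^{m-n}F(1/z)$ gives
$$c_{m-n+1+k}=\sum_jr_jb_j^k\quad(k\ge0),\qquad r_j=\frac{\prod_i(b_j-a_i)}{\prod_{j'\ne j}(b_j-b_{j'})}.$$
By the Vandermonde determinant,
$$\det\big(c_{m-n+1+i+j}\big)_{i,j=0}^{n-1}=\prod_jr_j\prod_{j<j'}(b_j-b_{j'})^2=\pm P .\tag{5}$$
So $P\in R$.

*The exceptional cases.* The roots, up to sign, are listed below. For $G(3)$ we have $\epsilon_1+\epsilon_2+\epsilon_3=0$.

| | even roots | odd roots | hyperplane | uncancelled roots |
|---|---|---|---|---|
| $D(2,1;\alpha)$ | $2\delta,\ 2\epsilon_1,\ 2\epsilon_2$ | $\delta\pm\epsilon_1\pm\epsilon_2$ | $\delta=\epsilon_1+\epsilon_2$ | none |
| $G(3)$ | $2\delta,\ \epsilon_i,\ \epsilon_i-\epsilon_j$ | $\delta,\ \delta\pm\epsilon_i$ | $\delta=\epsilon_1$ | $\epsilon_2-\epsilon_3$ |
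| $F(4)$ | $2\delta,\ 2\epsilon_i,\ 2(\epsilon_i\pm\epsilon_j)$ | $\delta\pm\epsilon_1\pm\epsilon_2\pm\epsilon_3$ | $\delta=\epsilon_1+\epsilon_2+\epsilon_3$ | $2(\epsilon_i-\epsilon_j)$, $i<j$ |

Here $\deg P=2k$, with $k=2,3,4$ respectively. The listed hyperplane is the kernel of an isotropic root. On it the denominator of $F$ cancels completely, leaving only the factors of the numerator named in the last column. So $F$ becomes a polynomial in $t$ of degree less than $k$, and $c_k$ vanishes on the hyperplane.

The Weyl group fixes $c_k$ and is transitive on the isotropic roots. Hence $P$ divides $c_k$. Both have degree $2k$, so $c_k$ is a scalar multiple of $P$.

At $\delta=1$, $\epsilon_i=0$ we have $F(t)=(1-4t)(1-t)^{-n}$, with $n=4,7,8$. This gives $c_k=-6,-28,-150$ respectively. So the scalar is nonzero, and $P\in R$. ∎

**Proof of Theorem A(ii).** Let $\tilde\Omega\in\tilde A$ be any even invariant that restricts to $P$. This covers both the element just constructed and the one used in [CW].

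Since the $e_b$ form a basis of $\mathfrak g^+$, we have $E=\mathbb CD$. This is a one-dimensional $\mathfrak g$-module of weight zero, so $D$ is $\mathfrak g$-invariant. Let $J$ be the nilpotent ideal of $\tilde A$ generated by the odd elements. In $\tilde A/J=A$, the elements $\tilde\Omega$ and $D$ are invariant polynomials on $\mathfrak g^*$. They agree on $\mathfrak h^*$ by (2), and hence everywhere by density. So $D-\tilde\Omega\in J$. Therefore $D-\tilde\chi(\tilde\Omega)$ is nilpotent on $L$.

If $\tilde\chi(\tilde\Omega)\ne0$, then $D$ is bijective on $L$, and $L\cong K(L^+)$ by Theorem C. The module $L^+$ is simple, because a nonzero proper submodule of it would induce one of $L$.

Conversely, suppose $L\cong K(V)$ with $V$ simple. Then $DV=V$ by Theorem D. So $D$ is not nilpotent on $L$, and $\tilde\chi(\tilde\Omega)\ne0$.

The assertion about $\tilde\chi_\lambda$ is immediate from (i). ∎

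This completes the proofs of Theorems A–D.

**Remark.** The algebra $\mathfrak{sl}(n|n)$ has no non-degenerate invariant form, but Theorem A(i) holds for it with $\langle\nu,\epsilon_i-\delta_j\rangle=\nu(E_{ii}+E_{n+j,n+j})$. Indeed, form the $c_k$ from the invariants $p_k$ of $\mathfrak{gl}(n|n)$. Let $\partial$ be the derivation of $\tilde A$ with $\partial(x\theta^\ell)=\operatorname{str}x$. Then $\partial p_k=kp_{k-1}$, where $p_0=0$, so $\partial c_{k+1}=kc_k$. The matrix $H$ in (5) therefore satisfies $\partial H_{ij}=iH_{i-1,j}+jH_{i,j-1}$, which gives $\partial\det H=0$. Thus $\tilde\Omega$ lies in $\ker\partial=S(\mathfrak{sl}(n|n)\theta^\ell)$.

## 7. Supplement: Whittaker modules

Let $\tilde{\mathfrak g}$ be of type I and let $Z$ be the centre of $U(\mathfrak g_\ell)$. For characters $\chi$ of $Z$ and $\zeta$ of $\mathfrak n_\ell$, put
$$L(\chi,\zeta)=U(\mathfrak g_\ell)\otimes_{ZU(\mathfrak n_\ell)}\mathbb C_{\chi,\zeta}.$$
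Let $\tilde{\mathcal N}(\zeta)$ be the category of finitely generated, locally $Z$-finite $\tilde{\mathfrak g}_\ell$-modules on which $x-\zeta(x)$ is locally nilpotent for all $x\in\mathfrak n_\ell$.

Theorem 3 of [CW] rests on a purely even result of He [He] and Xia [Xi], namely the simplicity of $L(\chi,\zeta)$ for non-singular $\zeta$. We do not reprove that result. We take it as a hypothesis and deduce the conclusions of that theorem.

**Corollary.** *Suppose that $L(\chi,\zeta)$ is simple for every $\chi$. Then each $K(L(\chi,\zeta))$ has a simple top. Up to parity, these tops form a complete irredundant list of the simple modules in $\tilde{\mathcal N}(\zeta)$. For $\mathfrak{gl}(m|n)$ and $\mathfrak{osp}(2|2n)$, the module $K(L(\chi_\lambda,\zeta))$ is simple if and only if $\lambda$ is typical.*

*Proof.* Put $V=L(\chi,\zeta)$. The centre of $\mathfrak g$ contains an element acting on $\mathfrak g^\pm$ by $\pm1$. It is a scalar on $V$, so its eigenspaces in $K(V)$ are the levels. Every proper submodule therefore lies in the sum of the positive levels. So $K(V)$ has a simple top. From the top, $V$ is recovered as the eigenspace whose eigenvalue has the largest real part.

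Next we check that $K(V)\in\tilde{\mathcal N}(\zeta)$. Let $I\subset U(\mathfrak n_\ell)$ be the kernel of $\zeta$. Every vector of $V$ is killed by a power of $I$, because $\operatorname{ad}\mathfrak n_\ell$ is locally nilpotent on $U(\mathfrak g_\ell)$. The vectors killed by $I$ form a copy of $\operatorname{End}_{\mathfrak g_\ell}V$, which is $\mathbb C$ by Dixmier's form of Schur's lemma. By Engel's theorem, $K(V)$ has a finite $\mathfrak n_\ell$-filtration with quotients $V$. So the $Z$-stable spaces $W_k=\{w:I^kw=0\}$ exhaust $K(V)$, and $\dim W_1<\infty$. Since $W_{k+1}/W_1$ embeds in $\operatorname{Hom}(\mathfrak n_\ell,W_k)$, every $W_k$ is finite-dimensional, as required.

Now let $L\in\tilde{\mathcal N}(\zeta)$ be simple. The algebra $ZU(\mathfrak n_\ell)$ acts locally finitely on $L^+\neq0$, so it has a common eigenvector there by Lie's theorem. This gives a nonzero map $L(\chi,\zeta)\to L^+$ for some $\chi$, and hence a surjection $K(L(\chi,\zeta))\to L$.

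For $\mathfrak{gl}$ and $\mathfrak{osp}$ we have $E=\mathbb CD\subseteq Z$ and $\chi_\lambda(D)=P(\lambda^{(\ell)})$. The last assertion now follows from Theorem D. ∎

**Remark.** In [CW], $\zeta$ is called non-singular if it is nonzero on $\mathfrak g^\alpha_\ell$ for each simple root $\alpha$ of $\mathfrak g$. Read literally, this condition is too weak for the conclusion. Take $\mathfrak{gl}(2|1)$ with $\ell=1$, $\zeta(E_{12})=1$, $\zeta(E_{12}\theta)=0$ and $\lambda^{(1)}=\epsilon_1+\epsilon_2$. The algebra $Z$ is generated by the centre of $\mathfrak g_\ell$ and two elements of the ideal generated by $\mathfrak{sl}_2\theta$ [Ch, §2.2]. So each of the infinitely many simple Whittaker $\mathfrak{sl}_2$-modules with character $E_{12}\mapsto1$ gives a quotient of $L(\chi_\lambda,\zeta)$. Thus $K(L(\chi_\lambda,\zeta))$ is not simple, although $\lambda$ is typical.

## References

[Ch] M. Chaffe, *Category $\mathcal O$ for Takiff Lie algebras*, Math. Z. 304 (2023), Paper No. 14.

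[CM] C.-W. Chen, V. Mazorchuk, *Simple supermodules over Lie superalgebras*, Trans. Amer. Math. Soc. 374 (2021), 899–921.

[CW] C.-W. Chen, Y. Wang, *Typical representations of Takiff superalgebras*, arXiv:2404.07894.

[Ge] F. Geoffriau, *Harish-Chandra homomorphism for generalized Takiff algebras*, J. Algebra 171 (1995), 444–456.

[Go] M. Gorelik, *Strongly typical representations of the basic classical Lie superalgebras*, J. Amer. Math. Soc. 15 (2002), 167–184.

[He] X. He, *Finite W-algebras associated to truncated current Lie algebras*, Glas. Mat. Ser. III 57 (2022), 17–33.

[Ka] V. Kac, *Representations of classical Lie superalgebras*, Lecture Notes in Math. 676, Springer, 1978, 597–626.

[KV] H. M. Khudaverdian, Th. Th. Voronov, *Berezinians, exterior powers and recurrent sequences*, arXiv:math/0309188.

[PS] I. Penkov, V. Serganova, *Representations of classical Lie superalgebras of type I*, Indag. Math. 3 (1992), 419–466.

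[Se] A. Sergeev, *The invariant polynomials on simple Lie superalgebras*, Represent. Theory 3 (1999), 250–280.

[Sh] T. Shibata, *Typical representations of admissible type I algebraic supergroups*, arXiv:2610.23055.

[Xi] L. Xia, *Whittaker modules and hyperbolic Toda lattices*, arXiv:2401.00680.

[Zg] C. Zhang, *On the simplicity of Kac modules for the restricted Lie superalgebra $gl(m,n)$*, arXiv:1404.7342.

[Zo] L. Zhao, *Typical blocks of Lie superalgebras in prime characteristic*, Comm. Algebra 39 (2011), 534–547.
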